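\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\title{RESOLVENT BOUNDS AND THE $L^1$ GROWTH OF SCHR\"ODINGER SEMIGROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $H=-\Delta+V$ be a non-negative Schr\"odinger operator on $\R^d$.
When $T_t=\rme^{-Ht}$ models a diffusion, the relevant operator norm is
that of $L^1$, and the spectral theorem does not control it. This norm
can grow like a power of $t$, \cite{simon80,davsim}. It is always
$O(t^{d/4})$ by a theorem of Vogt, \cite{vogt}, which refines work of
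Ouhabaz, \cite{ouh}, but this says little about any particular potential.

Davies, \cite{dav}, proposed to estimate semigroup norms by means of
resolvent norms, which here means by
\[
c(a)=a\|(a+H)^{-1}\|,\qquad K(H)=\sup_{a>0}c(a).
\]
One calls $K(H)$ the Kreiss constant. He obtained general lower bounds,
and showed that there are no general upper bounds. A Kreiss constant of
$1$ yields a contraction semigroup by the Hille--Yosida theorem, while a
constant of $1+\eps$ need not yield a semigroup at all. For
Schr\"odinger semigroups, his main examples, he pointed to the lack of a
general theory of the long time behaviour. It is now known that a finite
Kreiss constant implies $\|T_t\|=O(t^{1-\delta})$ for some $\delta>0$,
both for positive semigroups on $L^1$, \cite{ac}, and in Hilbert space,
\cite{arnold}; see also \cite{ez,rv}. As far as we know, nothing better
than a power of $t$ was available for Schr\"odinger semigroups, for any
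value $K(H)>1$.

We show that for these semigroups the resolvent determines the growth
almost exactly, and we find the size of the discrepancy. The potential is
locally bounded and satisfies $V\geq-\rho$. No decay, symmetry or
subcriticality is assumed. There are three main results.

The first (Theorem~\ref{onevalue}) is that one resolvent norm gives the
upper bound
\[
\|T_t\|\leq C_d\,\{1+c(1/t)\}\sqrt{\log(2+\rho t)}.
\]
Consequently the regularized norm $N(t)$ of \cite{dav} can be read off
from the pseudospectra to within a factor $\sqrt{\log t}$. The power of
the logarithm is optimal.

The second (Theorem~\ref{robust}) is that the Hille--Yosida theorem is
stable within this class. There exists $\eps_d>0$ such that
\[
K(H)\leq1+\eps\leq1+\eps_d\quad\mbox{implies}\quad
\sup_{t>0}\|T_t\|\leq1+C_d\sqrt\eps .
\]
The heat kernel then has a Gaussian upper bound for all times. None of
the constants depends on $V$ or $\rho$.

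The third (Theorems~\ref{exponent} and \ref{sharp}) is that boundedness
fails for larger Kreiss constants, at a rate which we determine exactly.
For every $d\geq1$ and $K\geq3$,
\[
\sup_{K(H)\leq K}\ \limsup_{t\to\infty}\frac{\log\|T_t\|}{\log\log t}
=\frac{\alpha(K)}2,
\]
where $\alpha=\alpha(K)\in(0,1)$ is the solution of
\begin{equation}
\Phi(\alpha):=\sup_{\mu>0}\int_0^1\mu\rme^{-\mu s}(1-s)^{-\alpha}\rmd s=K.
\label{Phi}
\end{equation}
Unbounded growth therefore first becomes possible at a critical Kreiss
constant lying in $(1,3]$. We have not determined its value.

These results are proved in Sections 2 to 5, where we also indicate the
sources of the techniques used. Section 6 is independent of the rest and
proves the conjecture about a discrete example in \cite[Section 5]{dav}.

\section{Upper Bounds}

Throughout, $V$ is real and locally bounded, $V\geq-\rho$ with $\rho>0$,
and the quadratic form
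\[
Q(f)=\int_{\R^d}\left(|\nabla f|^2+V|f|^2\right)\rmd x
\]
of $H$ is non-negative. Operator norms without a subscript are taken in
$L^1(\R^d)$. Constants called $C$ depend only on $d$.

The operator $T_t$ has a continuous symmetric kernel with
\begin{equation}
0<k_t(x,y)\leq\rme^{\rho t}(4\pi t)^{-d/2}\rme^{-|x-y|^2/4t},
\label{free}
\end{equation}
and $\|T_t\|=\|T_t1\|_\infty$ grows at most polynomially,
\cite{simon82,vogt}. Hence $R_a=\int_0^\infty\rme^{-at}T_t\rmd t$ exists
for all $a>0$, and
\[
c(a)=\|h_a\|_\infty,\qquad h_a:=aR_a1 .
\]
The function $h_a$ is positive and solves $(-\Delta+V)h_a=a(1-h_a)$, so
it is $C^1$ by elliptic regularity. Letting $a\to\infty$ shows that
$K(H)\geq1$. Replacing $V(x)$ by $r^2V(rx)$ replaces $\rho$, $\|T_t\|$
and $c(a)$ by $r^2\rho$, $\|T_{r^2t}\|$ and $c(a/r^2)$, and leaves $K(H)$
unchanged.

We use the following theorem of Liskevich and Perelmuter, \cite{lp},
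\cite[Th.~1]{hkv}. If $1<p<\infty$, a symmetric sub-Markov semigroup
extends to an analytic semigroup of contractions on $L^p$ in the sector
$|\arg z|<\arccos|1-2/p|$. For $p\geq2$ the sine of this angle is at
least $\sqrt{2/p}$.

\begin{lemma}\label{disc}
Let $\rho=1$, $p=\log t\geq2$, $x\in\R^d$ and $B=B(x,3t)$. Put
$F(s)=T_s1_B(x)$. Then $T_t1(x)\leq F(t)+2^{d/2}$. Moreover $F$ extends
analytically to the disc $|z-t|\leq t/(4\sqrt p)$, where
\[
|F(z)|\leq C\,c(1/t)\sqrt p .
\]
\end{lemma}

\Proof By (\ref{free}) the integral of $k_t(x,\cdot)$ outside $B$ is at
most $2^{d/2}\rme^{t-9t/8}$, which proves the first statement.

Put $a=1/t$, $h=h_a$ and $c=c(a)$. Since $\rme^{-as}T_sh\leq h$, the
operators $P_s=\rme^{-as}h^{-1}T_sh$ form a symmetric sub-Markov
semigroup on $L^2(h^2\rmd x)$. The function $v=aR_a1_B$ satisfies
$0\leq v\leq h\leq c$ and $\|v\|_1\leq c|B|$. The disc
$|z-(t-1)|\leq t/(2\sqrt p)$ lies in the above sector, and in this disc
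\begin{align*}
\|\rme^{-az}T_zv\|_p^p&=\int h^p|P_z(v/h)|^p
\leq c^{p-2}\int h^2(v/h)^p\\
&\leq c^{p-2}\int hv\leq c^p|B|.
\end{align*}
Now $|B|^{1/p}\leq C$ by the choice of $p$, and
$\|T_1\|_{p\to\infty}\leq\rme$ by (\ref{free}). Therefore
$\Psi(z)=T_1T_zv(x)$ is analytic and bounded by $Cc$ in the disc. As
$1_B=v+a^{-1}Hv$, we have $F(z+1)=\Psi(z)-t\Psi'(z)$. Cauchy's estimate
on the disc of half the radius completes the proof.

\begin{theorem}\label{onevalue}
For all $t>0$,
\[
\|T_t\|\leq C\,\{1+c(1/t)\}\sqrt{\log(2+\rho t)}.
\]
\end{theorem}

\Proof Scale so that $\rho=1$. Use (\ref{free}) if $t<\rme^2$ and
Lemma~\ref{disc} otherwise.

\medskip
As in \cite[Section 2]{dav}, put
\[
M(\omega)=\sup_{t\geq0}\|T_t\|\rme^{-\omega t},\qquad
N(t)=\inf_{\omega>0}M(\omega)\rme^{\omega t}.
\]
When $0\in{\rm Spec}(H)$, the function $N(t)$ is the upper log-concave
envelope of $\|T_t\|$. Its analogue
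\[
\tilde N(t)=\inf_{\omega>0}K(H+\omega)\rme^{\omega t}
\]
involves only resolvent norms on the positive real axis.

\begin{corollary}\label{twosided}
For all $t>0$,
\[
\tilde N(t)\leq N(t)\leq C\tilde N(t)\sqrt{\log(2+\rho t)}.
\]
\end{corollary}

\Proof The first inequality is Davies' lower bound, and follows from
$K(H+\omega)\leq M(\omega)$. Applying Theorem~\ref{onevalue} to
$H+\omega$ gives
\begin{align*}
M(\omega+1/t)&\leq CK(H+\omega)\sup_{s>0}\rme^{-s/t}\sqrt{\log(2+\rho s)}\\
&\leq CK(H+\omega)\sqrt{\log(2+\rho t)}.
\end{align*}
Multiply by $\rme^{\omega t+1}$ and take the infimum over $\omega$.

\medskip
The exponent $1/2$ can be lowered if all values of $a$ are used. For
$0<\alpha<1$ the integral in (\ref{Phi}) tends to $0$ as $\mu\to0$ and
equals $1+\alpha/\mu+O(\mu^{-2})$ as $\mu\to\infty$, so the supremum is
attained. The function $\Phi$ is convex and strictly increasing, with
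$\Phi(0)=1$ and $(1-\alpha)\Phi(\alpha)\to1/\rme$ as $\alpha\to1$. Thus
$\alpha(K)$ is well defined for $K>1$, and $1-\alpha(K)\sim1/(\rme K)$ as
$K\to\infty$. The next lemma plays the role of the doubling argument in
\cite{arnold}, but loses nothing in the exponent.

\begin{lemma}\label{window}
Let $K(H)\leq K$, where $K>1$. Put $\alpha=\alpha(K)$ and let $\mu$
attain the supremum in (\ref{Phi}). If $x\in\R^d$ and $0<\delta\leq t$
then
\[
\frac1\delta\int_{t-\delta}^tT_s1(x)\rmd s
\leq\frac{\rme^\mu}{1-\alpha}\,(t/\delta)^\alpha .
\]
\end{lemma}

\Proof The continuous function $f(s)=T_s1(x)$ satisfies
\[
\int_0^\infty a\rme^{-ar}f(s+r)\rmd r=T_sh_a(x)\leq Kf(s).
\]
Put $G(\xi)=\xi^\alpha f(t-\xi)$. Taking $s=t-\xi$ and $a=\mu/\xi$, and
discarding $r>\xi$, we obtain
\[
G(\xi)\geq\int_0^1\kappa(v)G(\xi v)\rmd v,\qquad
\kappa(v)=K^{-1}\mu\rme^{-\mu(1-v)}v^{-\alpha}.
\]
Here $\int_0^1\kappa=1$. Let $\xi$ minimize $G$ on $[\delta,t]$. Then
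$G(\xi)\leq G(t)=t^\alpha$ and
\[
G(\xi)\int_0^{\delta/\xi}\kappa(v)\rmd v
\geq\int_0^{\delta/\xi}\kappa(v)G(\xi v)\rmd v
\geq K^{-1}\mu\rme^{-\mu}\xi^{\alpha-1}\int_{t-\delta}^tf(s)\rmd s .
\]
The left side is at most
$K^{-1}\mu t^\alpha(\delta/\xi)^{1-\alpha}/(1-\alpha)$, and the lemma
follows.

\begin{theorem}\label{exponent}
If $K(H)\leq K$, where $K>1$, and $\beta>\alpha(K)/2$, then
\[
\|T_t\|\leq C_{d,K,\beta}\{\log(2+\rho t)\}^\beta
\]
for all $t>0$.
\end{theorem}

\Proof We may assume that $\rho=1$ and $t\geq\rme^2$, and use the
notation of Lemma~\ref{disc}. Choose $\eta>0$ with
$\alpha(K)(1/2+\eta)\leq\beta$, and put $\delta=t/(8p^{1/2+\eta})$. Let
$P$ be the Taylor polynomial of $F$ at $t$ of degree
$m=\lceil1/(2\eta)\rceil$. By Lemma~\ref{disc},
\[
|F-P|\leq CKp^{1/2-m\eta}\leq CK
\]
on $[t-\delta,t]$. All norms on the polynomials of degree at most $m$
are equivalent, so
\[
F(t)=P(t)\leq\frac{C_m}\delta\int_{t-\delta}^t|P(s)|\rmd s
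\leq C_m\left(CK+\frac1\delta\int_{t-\delta}^tT_s1(x)\rmd s\right).
\]
Lemma~\ref{window} bounds this by a multiple of $p^\beta$.

\section{The Nash Inequality}

The logarithm disappears if $H$ satisfies the Nash inequality
\begin{equation}
\nu\|f\|_2^{2+4/d}\leq Q(f)\|f\|_1^{4/d}
\label{nash}
\end{equation}
for some $\nu>0$ and all real integrable $f$ in the form domain. By using
cut-off functions one sees that it suffices to verify (\ref{nash}) on the
space $\cD$ of real functions in $W^{1,2}(\R^d)$ with compact support.

Derivations of Gaussian bounds usually assume some bound on the $L^1$
norm of the semigroup; see \cite{hkst}, and \cite{hv} for a recent
treatment of sign-changing potentials. A resolvent bound turns out to be
enough. We combine Nash's argument with Davies' exponential weights,
\cite{hkst}, and an iteration in the spirit of Grigor'yan, \cite{grig}.

\begin{theorem}\label{gauss}
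A bound $k_t(x,y)\leq c_1t^{-d/2}\rme^{-c_2|x-y|^2/t}$ holds for some
$c_1,c_2>0$ and all $t,x,y$ if and only if $K=K(H)$ is finite and
(\ref{nash}) holds for some $\nu>0$. In that case
\[
k_t(x,y)\leq C_{d,\nu}K^2t^{-d/2}\rme^{-|x-y|^2/6t},\qquad
K\leq\sup_{t>0}\|T_t\|\leq C_{d,\nu}K .
\]
\end{theorem}

\Proof A Gaussian bound implies $K\leq\sup_t\|T_t\|<\infty$. It also
gives
\[
\|f\|_2^2\leq tQ(f)+\langle T_tf,f\rangle
\leq tQ(f)+c_1t^{-d/2}\|f\|_1^2,
\]
and optimizing over $t$ yields (\ref{nash}).

Conversely let $0\leq f\in L^1\cap L^2$ with $\|f\|_1=1$. By
(\ref{nash}),
\[
\frac{\rm d}{{\rm d}s}\|T_sf\|_2^{-4/d}\geq\frac{4\nu}d\|T_sf\|_1^{-4/d}.
\]
Positivity gives
$t^{-1}\int_0^t\|T_sf\|_1\rmd s\leq\rme\,c(1/t)\leq\rme K$. We integrate
and use Jensen's inequality to obtain
\[
\|T_t\|_{1\to2}\leq At^{-d/4},\qquad A=\rme K(d/4\nu)^{d/4}.
\]

Put $E_x(s,\beta)=\|\rme^{\beta|\cdot-x|}k_s(x,\cdot)\|_2$. If $\psi$ is
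bounded with $|\nabla\psi|\leq\beta$, and $u=T_sf$, then
\[
\frac{\rm d}{{\rm d}s}\|\rme^\psi u\|_2^2
=-2Q(\rme^\psi u)+2\int|\nabla\psi|^2\rme^{2\psi}u^2
\leq2\beta^2\|\rme^\psi u\|_2^2 .
\]
Hence $\rme^{-\beta^2s}E_x(s,\beta)$ is non-increasing in $s$. Write
$E_j=E_x(8^{-j}t,2^j\beta)$. Since
$E_x(s,\beta)^2\leq E_x(s,0)E_x(s,2\beta)$, we have
\[
E_j\leq\exp(2^{-j}\beta^2t)\,\{A(8^{-j-1}t)^{-d/4}\}^{1/2}E_{j+1}^{1/2}.
\]
Also $\limsup_j2^{-j}\log E_j\leq0$ by (\ref{free}). Iteration therefore
gives
\[
E_x(t,\beta)\leq CAt^{-d/4}\rme^{4\beta^2t/3}.
\]
Taking $\beta=t^{-1/2}$ and using the Schwarz inequality yields
$\|k_t(x,\cdot)\|_1\leq CA$. The Gaussian bound follows from
\[
\rme^{\beta|x-y|}k_t(x,y)\leq E_x(t/2,\beta)E_y(t/2,\beta)
\]
with $\beta=3|x-y|/8t$.

\medskip
Suppose that $V$ is strongly subcritical, in the sense that
$Q(f)\geq\delta\|\nabla f\|_2^2$ for some $\delta>0$. Then $H+\omega$
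satisfies (\ref{nash}) uniformly in $\omega>0$, so $N(t)$ and
$\tilde N(t)$ agree to within a constant factor. This covers the
subcritical inverse square potentials of \cite[Section 5]{dav}.

\section{Small Kreiss Constants}

\begin{theorem}\label{robust}
There exists $\eps_d>0$ such that if $K(H)\leq1+\eps$ and
$0<\eps\leq\eps_d$ then
\[
k_t(x,y)\leq Ct^{-d/2}\rme^{-|x-y|^2/6t},\qquad
\|T_t\|\leq1+C\sqrt\eps
\]
for all $t>0$ and $x,y\in\R^d$.
\end{theorem}

The main task is to prove (\ref{nash}). One cannot do so by comparing
$Q(f)$ with $\|\nabla f\|_2^2$. For example, if $\phi=1+\delta\cos x_1$
and $V=\Delta\phi/\phi$ then $K(H)=1+O(\delta)$, but $V$ is not strongly
subcritical. We use instead an induction on the length scale.

Let $\sigma>0$ be the reciprocal of a large integer, depending only on
$d$ and specified in the next two proofs. Write $f^y(x)=f(x+y)$. We say
that ${\rm P}(r)$ holds if
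\[
\|f^y-f\|_2^2\leq\sigma^{3/2}\{r^2Q(f)+\|f\|_2^2\}
\]
whenever $|y|\leq\sigma r$ and $f\in\cD$ vanishes outside some ball of
radius $r$. The factor $\sigma^{3/2}$ lies between the value $\sigma^2$
typical of smooth functions and the value $\sigma$ typical of functions
with jumps. We will see that excluding jumps on smaller scales restores
the factor $\sigma^2$, up to a constant, on the next scale.

\begin{lemma}\label{Pnash}
If ${\rm P}(r)$ holds then
$\|f\|_2^2\leq r^2Q(f)+Cr^{-d}\|f\|_1^2$ for all $f\in\cD$.
\end{lemma}

\Proof First let $f$ vanish outside a ball of radius $r$. Comparing $f$
with the average of $f^y$ over $|y|\leq\sigma r$ gives
\[
\|f\|_2^2\leq2\sigma^{3/2}\{r^2Q(f)+\|f\|_2^2\}
+2|B(0,\sigma r)|^{-1}\|f\|_1^2 .
\]
Now choose smooth $\chi_i\geq0$, supported in balls of radius $r$, with
$\sum\chi_i^2=1$, $\sum\chi_i\leq C_0$ and
$\sum|\nabla\chi_i|^2\leq C_0r^{-2}$, where $C_0=C_0(d)$. For general $f$
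we sum the inequalities for $\chi_if$, using
\[
\sum_iQ(\chi_if)=Q(f)+\int\sum_i|\nabla\chi_i|^2f^2 .
\]
The lemma follows provided $4\sigma^{3/2}(1+C_0)\leq1$.

\begin{lemma}\label{step}
There exists $\eps=\eps_d>0$ with the following property. If
$K(H)\leq1+\eps$ and ${\rm P}(s)$ holds for all $s\leq r/2$, then
${\rm P}(r)$ holds.
\end{lemma}

\Proof By scaling we may take $r=1$. Let $0\leq f\in\cD$ vanish outside a
unit ball, with $Q(f)+\|f\|_2^2=1$, and let $|y|\leq\sigma$. We prove
that
\begin{equation}
\|f^y-f\|_2\leq5\sigma. \label{goal}
\end{equation}
Splitting a general $f$ into positive and negative parts then gives
${\rm P}(1)$, provided $50\sigma^2\leq\sigma^{3/2}$. Put
$n=\lceil5\sigma^{-3/2}\rceil$. We will choose $L\geq1$, then
$\lambda\geq L$, and then $\eps\leq1/4$, all depending only on $d$.

\medskip
{\it Step 1. Approximation by a bounded function.} Put $a=\eps^{-1/2}$,
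$h=h_a$ and $g=f/h$, so that $0<h\leq1+\eps$. For $v\in\cD$ the equation
for $h$ gives
\begin{equation}
Q(hv)=\int\left(h^2|\nabla v|^2+ah(1-h)v^2\right).\label{gsr}
\end{equation}
Define
\[
\Gamma=h^2|\nabla g|^2+ah|1-h|g^2 .
\]
Since $h|1-h|\leq h(1-h)+2\eps h^2$, we have
$\int\Gamma\leq Q(f)+2\sqrt\eps\,\|f\|_2^2\leq1$. In particular
\begin{equation}
\int h|1-h|g^2\leq\sqrt\eps,\qquad\int hg^2\leq2.\label{killing}
\end{equation}
Let $\iota$ be the indicator function of $\{h>1/2\}$, and note that
$|h-\iota|\leq\min\{1,2h|1-h|\}$. Put
\[
\bar g=\min\{(g-1/L)_+,L\},\qquad u=\iota\bar g .
\]
Then
\[
f-u=h(g-L)_++h(\min\{g,L\}-\bar g)+(h-\iota)\bar g .
\]
The first term has $L^1$ norm at most $2/L$ by (\ref{killing}), and its
form value is at most $1$ by (\ref{gsr}). By Lemma~\ref{Pnash} its
squared $L^2$ norm is at most $s^2+Cs^{-d}L^{-2}$ for every $s\leq1/2$.
The second term is bounded by $2/L$ and vanishes outside a unit ball. The
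third has squared $L^2$ norm at most $2\sqrt\eps$. We may therefore fix
$L$ so that
\begin{equation}
\|f-u\|_2\leq\sigma\label{fu}
\end{equation}
for all small enough $\eps$.

\medskip
{\it Step 2. Oscillation on balls.} Put $Z=|h-\iota|1_{\{\bar g>0\}}$. By
(\ref{killing}), $\int Z\leq2L^2\sqrt\eps$. Let $\cM$ denote the centred
Hardy--Littlewood maximal operator, and let $G$ be the set of Lebesgue
points of $u$ at which
\[
\cM\Gamma\leq\lambda^2,\qquad\cM Z\leq1/n .
\]
If $\eps$ is small enough in terms of $\lambda$ and $L$, the maximal
theorem gives
\begin{equation}
|G^c|\leq C\lambda^{-2}.\label{bad}
\end{equation}

Put $\theta=2^{-d-2}$. For a ball $B$, let $m_-(B)$ be the least $m$ with
$|B\cap\{u\leq m\}|\geq\theta|B|/2$, and let $m_+(B)$ be the greatest $m$
with $|B\cap\{u\geq m\}|\geq\theta|B|/2$. Then $m_-\leq u\leq m_+$ on
$B$, outside a set of measure at most $\theta|B|$. We claim that
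\begin{equation}
m_+(B)-m_-(B)\leq n\lambda s\quad
\mbox{if $B=B(x,s)$, $x\in G$, $s\leq1/4$.}\label{osc}
\end{equation}

Suppose not, and divide $[m_-,m_+]$ into $n$ intervals of equal length
$\tau>\lambda s$. For one of them, say $(b,b+\tau)$, the set
$S=\{b<\bar g<b+\tau\}$ satisfies $|S\cap B|\leq|B|/n$. Put
\[
v=\min\{(\bar g-b)_+/\tau,1\},\qquad E=\{u\geq b+\tau\}.
\]
Both $B\cap E$ and $B\setminus E$ have measure at least $\theta|B|/2$.
The function $|hv-1_E|$ is at most $2$ on $S$ and at most $Z$ elsewhere.
Writing $2B=B(x,2s)$, we deduce that
\begin{equation}
\int_B|hv-1_E|^2\leq5|B|/n\leq\sigma^{3/2}|2B|.\label{indicator}
\end{equation}

Let $0\leq\chi\leq1$ equal $1$ on $B$ and $0$ outside $2B$, with
$|\nabla\chi|\leq1/s$, and put $F=\chi hv$. Since $v\leq g/\tau$ and
$|\nabla v|\leq|\nabla g|/\tau$, (\ref{gsr}) gives
\[
Q(F)\leq2\tau^{-2}\int_{2B}\Gamma+8s^{-2}|2B|\leq10s^{-2}|2B| .
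\]
Also $\|F\|_2^2\leq4|2B|$. Therefore ${\rm P}(2s)$ implies
\begin{equation}
\|F^{\sigma Y}-F\|_2^2\leq44\sigma^{3/2}|2B|\qquad(|Y|\leq2s).
\label{nojump}
\end{equation}

On the other hand $1_E$ has a jump. Let $J(Y)$ be the measure of the set
of $z$ such that $z$ and $z+Y$ both lie in $B$ and exactly one of them
lies in $E$. Then
\[
\int_{|Y|\leq2s}J(Y)\rmd Y=2|B\cap E|\,|B\setminus E|\geq\theta^2|B|^2/2 ,
\]
so $J(Y)\geq2^{-4d-5}|2B|$ for some $Y$ with $|Y|\leq2s$. Dividing $Y$
into $1/\sigma$ equal steps and using the convexity of $B$ gives
$J(\sigma Y)\geq\sigma J(Y)$. But (\ref{indicator}), (\ref{nojump}) and
the triangle inequality give
$J(\sigma Y)^{1/2}\leq9\sigma^{3/4}|2B|^{1/2}$. This is a contradiction
provided $81\sqrt\sigma<2^{-4d-5}$, which is our last condition on
$\sigma$. Thus (\ref{osc}) holds.

\medskip
{\it Step 3. Recovery of the constant.} We use the Lipschitz truncation
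method of Acerbi and Fusco, \cite{af}. The idea of using it to make an
inequality of Poincar\'e type improve itself is due to Keith and Zhong,
\cite{kz}.

Let $B'\subset B$ be balls with centres in $G$ and radii $s/2$ and
$s\leq1/4$. Since $2\theta|B|<|B'|$, their intervals $[m_-,m_+]$
intersect, so $|m_-(B)-m_-(B')|\leq n\lambda s$. Summing over concentric
balls gives $|u(x)-m_-(B(x,s))|\leq2n\lambda s$ for $x\in G$. Now let
$x,x'\in G$, and compare $B(x,s)$ with $B(x',s/2)$, where $s=2|x-x'|$.
This yields
\[
|u(x)-u(x')|\leq8n\lambda|x-x'|
\]
if $|x-x'|\leq1/8$. The same holds for more distant points of $G$ because
$0\leq u\leq L\leq\lambda$.

Extend $u|_G$ to a function $\tilde u$ on $\R^d$ with the same Lipschitz
constant. On $G\cap\{h>1/2\}$ it equals $\bar g$, and on the rest of $G$
it vanishes. The gradients of two Sobolev functions agree almost
everywhere on the set where the functions agree, so
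\[
|\nabla\tilde u|\leq2\Gamma^{1/2}+8n\lambda1_{G^c}
\]
almost everywhere. Integrating along segments, and recalling that
$0\leq u\leq L$, we obtain
\[
|u^y-u|\leq2\sigma\int_0^1(\Gamma^{1/2})^{ty}\rmd t+\min\{L,D\}
\]
almost everywhere, where
\[
D=8n\lambda\int_0^1(1_{G^c})^{ty}\rmd t+L1_{G^c}+L(1_{G^c})^y .
\]
The first term has $L^2$ norm at most $2\sigma$. By (\ref{bad}) we have
$\|D\|_1\leq C/\lambda$, so the second has squared $L^2$ norm at most
$CL/\lambda$. We fix $\lambda$ to make this at most $\sigma^2$, and then
fix $\eps$. Thus $\|u^y-u\|_2\leq3\sigma$, and (\ref{goal}) follows from
(\ref{fu}).

\bigskip
\noindent\underline{Proof of Theorem~\ref{robust}}\hskip 0.1in
Since $\|\nabla f\|_2^2\leq Q(f)+\rho\|f\|_2^2$, the property
${\rm P}(r)$ holds for $r\leq\rho^{-1/2}$. By Lemma~\ref{step} it holds
for all $r$. Optimizing over $r$ in Lemma~\ref{Pnash} gives (\ref{nash})
with $\nu$ depending only on $d$. The Gaussian bound now follows from
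Theorem~\ref{gauss}.

The function
$k_z(x,y)=\langle T_{z-t/2}k_{t/4}(x,\cdot),k_{t/4}(y,\cdot)\rangle$ is
analytic and bounded by $Ct^{-d/2}$ for $|z-t|<t/2$. On the real diameter
it is at most $Ct^{-d/2}\rme^{-|x-y|^2/9t}$. The two constants theorem,
applied in each half disc, bounds it by $Ct^{-d/2}\rme^{-|x-y|^2/Ct}$ for
$|z-t|\leq t/4$. By Cauchy's estimate
\[
\int|\partial_tk_t(x,y)|\rmd y\leq C/t .
\]
Fix $x$ and $a>0$, and put $u(t)=T_th_a(x)$. Then $|u'(t)|\leq C/t$ and
\[
u'(t)=a\{u(t)-T_t1(x)\}\leq a\eps\,u(t),
\]
because $u(t)\leq(1+\eps)T_t1(x)$. Hence
\[
T_t1(x)=u(t)-u'(t)/a\leq(1+\eps)\rme^{a\eps t}+C/(at).
\]
The choice $at=\eps^{-1/2}$ completes the proof.

\medskip
This theorem can be applied to finitely many approximate resolvent norms.
Let $\eps\leq\eps_d$, and suppose that $c(a)\leq1+\eps/3$ at the points
$a=2^m/t$, $m=0,1,\dots$, up to the first which exceeds $2\rho/\eps$. The
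resolvent expansion and the bound $c(a)\leq a/(a-\rho)$ for $a>\rho$ then
give $c(a)\leq1+\eps$ for all $a\geq1/t$. Applying the theorem to $H+1/t$
we obtain $\|T_s\|\leq(1+C\sqrt\eps)\rme^{s/t}$ for all $s\geq0$.

\section{Examples of Unbounded Growth}

\begin{theorem}\label{sharp}
Let $d\geq1$, $K\geq3$ and $0<\gamma<\alpha(K)$. There exists a smooth
bounded potential on $\R^d$ such that $H\geq0$, $K(H)\leq K$ and
\[
\limsup_{t\to\infty}(\log t)^{-\gamma/2}\|T_t\|>0 .
\]
\end{theorem}

Since $\alpha(K)\to1$ as $K\to\infty$, the exponent $1/2$ cannot be
lowered in Theorem~\ref{onevalue} or Corollary~\ref{twosided}.

It suffices to treat $d=1$, because a potential depending only on $x_1$
gives the same norms in every dimension. We build a chain of wells whose
lengths double at each stage. Mass drifts through $n$ of them in a time
$t$ with $\log t$ of order $n$, and spreads over only $\sqrt n$ wells as
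it does so. The semigroup therefore detects a narrow peak in a weight,
which the resolvent averages out. Biased chains of logarithmic length
were used in a similar way for hitting times in \cite{npz}, and power
weights occur in the Kreiss bounded examples of \cite{ez}.

Let $n_0$ be a large power of $4$. In this section $o(1)$ denotes a
quantity which tends to $0$ as $n_0\to\infty$, uniformly in all the other
variables. Divide the integers $k\geq n_0$ into blocks $n\leq k<4n$,
where $n=n_0,4n_0,16n_0,\dots$. In each block put $b=\sqrt n$ and
$\tau=2^{9n}$. Define weights by $w_{n_0}=1$ and
\begin{align*}
w_k&=w_n\{n/(2n-k)\}^\gamma&&(n\leq k\leq2n-b),\\
w_{k+1}&=w_k\exp(-b^{-1/2})&&(2n-b\leq k<4n).
\end{align*}
Then
\begin{equation}
w_{k+1}=(1+o(1))w_k,\qquad w_k=2^{o(1)k},\qquad w_{4n}=o(1)w_n .
\label{slow}
\end{equation}

We define a continuous function $U_0$ on consecutive intervals
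$I_k=[x_k,x_{k+1}]$, starting at $x_{n_0}=0$. On $I_k$ it first equals
$\log w_k$ for a length $2^kw_k^2$. It then rises with slope $1$ to a
height $D_k$ and falls with slope $-1$ to $\log w_{k+1}$; we call this
part the tent. Finally it equals $\log w_{k+1}$ for a length
$2^kw_{k+1}^2$. Extend $U_0$ evenly to $\R$, and let $U$ be its
convolution with a fixed smooth even probability density supported in
$[-1/100,1/100]$. Put
\[
\phi=\rme^{-U},\qquad w=1/\phi,\qquad V=\phi''/\phi=(U')^2-U''.
\]
The potential is smooth and bounded, and $H\geq0$ because $\phi$ is a
positive solution of $-\phi''+V\phi=0$.

Let $X_t$ be the diffusion on $[0,\infty)$ with generator
$f\mapsto f''-2U'f'$, reflected at $0$. Its speed measure is
${\rm d}m=\phi^2\rmd x$. The ground state transformation gives
\begin{equation}
T_t1(x)=\E_xw(X_t)/w(x)\qquad(x\geq0),\label{doob}
\end{equation}
and $T_t1$ is even. Whatever the heights $D_k$, we have
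$m(I_k)=(2+o(1))2^k$. Let $S_k$ be the hitting time of $x_k$. If
$x\leq x_k$ then
\[
\E_xS_k=F(x_k)-F(x),\qquad F(x)=\int_0^x\phi(y)^{-2}m([0,y])\rmd y .
\]
We choose the $D_k$ successively so that $F(x_{k+1})-F(x_k)=\tau$. This
is possible by continuity: the increment is at most
$2^{(2+o(1))k}<\tau$ for the least admissible $D_k$, and it tends to
infinity with $D_k$.

Let $\xi_k$ be the time taken to go from $x_k$ to $x_{k+1}$. By Kac's
moment formula,
\[
\E\xi_k^2=2\int_0^{x_{k+1}}G(y)\{F(x_{k+1})-F(y)\}\rmd m(y),
\]
where $G$ is the Green function with pole at $x_k$ of the process killed
at $x_{k+1}$. Now $G$ is constant on $[0,x_k]$ and $\int G\rmd m=\tau$.
The term in braces is at most $(k+1-i)\tau$ on $I_i$, so its $m$-average
over $[0,x_k]$ is at most $(3+o(1))\tau$. Hence
\begin{equation}
\E\xi_k=\tau,\qquad\E\xi_k^2\leq8\tau^2.\label{moments}
\end{equation}

\begin{lemma}\label{average}
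Let $x\in I_k$, and let $J\subseteq[0,x_{k+1}]$ be an interval containing
$x$. If $n_0$ is large then
\[
\int_Jw\rmd m\leq3w(x)m(J).
\]
If $x=x_k$ one may replace $3$ by $1+o(1)$.
\end{lemma}

\Proof By (\ref{slow}) and the geometric growth of $m(I_i)$,
\[
\int_0^{x_{k+1}}|w-w_k|\rmd m=o(1)2^kw_k ,
\]
the tents contributing at most $2^{o(1)k}$ in total. Since
$w(x)\geq(1-o(1))w_k$, this settles the case $m(J)\geq2^{k-2}$. If
$m(J)<2^{k-2}$ and $x_k\in J$ then $w$ is constant on $J$.

There remains the case $J\subseteq I_k$. On $I_k$ the function $U$
differs by at most $1/50$ from $U_1=\max\{U_0,\log w_k,\log w_{k+1}\}$.
Put $\phi_1=\rme^{-U_1}$ and $v=\phi_1(x)$. We claim that
\[
\int_J\left(\tfrac52\phi_1^2-v\phi_1\right)\rmd y\geq0 .
\]
The integrand is negative only where $\phi_1<2v/5$, and its integral over
that set is at least $-2\int_0^{2v/5}(v-5s/2)\rmd s=-2v^2/5$. If $J$
meets that set then it contains a stretch of the tent on which $\phi_1$
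runs from $v$ to $2v/5$. This stretch contributes
$\int_{2v/5}^v(5s/2-v)\rmd s=9v^2/20$, which proves the claim. The lemma
follows because $\frac52\rme^{4/50}<3$.

\medskip
Fix $K'$ with $\Phi(\gamma)<K'<K$. Given $a>0$, put
\[
\theta_k=1-\E\rme^{-a\xi_k},\qquad
A_j=\sum_{k\geq j}w_k\theta_k\prod_{i=j}^{k-1}(1-\theta_i).
\]

\begin{lemma}\label{abel}
If $n_0$ is large then $A_j\leq K'w_j$ for all $j\geq n_0$ and all $a>0$.
\end{lemma}

\Proof It suffices to treat the sums truncated at the end of an arbitrary
block, so we may use downward induction on $j$. If $2n-b\leq j<4n$ then
$w_{j+1}<w_j$, and the bound follows from
$A_j=\theta_jw_j+(1-\theta_j)A_{j+1}$.

Let $n\leq j<2n-b$, and put $\ell=2n-j$ and $\eta=b^{-3/4}$. The terms
with $k\geq4n$ contribute at most $A_{4n}\leq K'w_{4n}=o(1)w_j$. We show
that the sum $\Sigma$ of the remaining terms is at most
$(\Phi(\gamma)+o(1))w_j$. Each $\theta_k$ increases with $a$, and by
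(\ref{moments})
\[
a\tau(1-4a\tau)\leq\theta_k\leq a\tau .
\]

If $a\tau\geq\eta$ then $\theta_k\geq\eta/2$. Since
$w_k\leq w_j\rme^{(k-j)/b}$, comparison with a geometric distribution
gives
\[
\Sigma\leq\frac{w_j\,\eta/2}{1-(1-\eta/2)\rme^{1/b}}=(1+o(1))w_j .
\]

If $a\tau<\eta$, put $\beta=(1-4\eta)a\tau$. Then
\[
\Sigma\leq(1+o(1))\sum_{k=j}^{4n-1}\beta\rme^{-\beta(k-j)}w_k .
\]
The part of this sum with $k\leq2n-b$ is at most
\[
\rme^\beta w_j\int_0^\ell\beta\rme^{-\beta s}(1-s/\ell)^{-\gamma}\rmd s
\leq\rme^\eta\Phi(\gamma)w_j .
\]
The rest is at most
\[
\beta\rme^{-\beta(\ell-b)}(\ell/b)\,b^{1/2}w_j
\leq b^{-1/2}(1+\beta b)w_j=o(1)w_j .
\]

\bigskip
\noindent\underline{Proof of Theorem~\ref{sharp}}\hskip 0.1in
By (\ref{doob}) we have $h_a=u/w$, where
\[
u(x)=\E_x\int_0^\infty a\rme^{-as}w(X_s)\rmd s .
\]
Let $x\in I_k$. The resolvent kernel with respect to $m$ of the process
started at $x$ and killed at $x_{k+1}$ increases on $[0,x]$ and decreases
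on $[x,x_{k+1}]$. Its superlevel sets are therefore intervals containing
$x$, and Lemma~\ref{average} gives
\[
\E_x\int_0^{S_{k+1}}a\rme^{-as}w(X_s)\rmd s\leq3w(x)(1-q),\qquad
q=\E_x\rme^{-aS_{k+1}}.
\]
If $x=x_k$ the right side may be replaced by $(1+o(1))w_k\theta_k$. The
strong Markov property now yields
\[
u(x_j)\leq(1+o(1))A_j,\qquad u(x)\leq3w(x)(1-q)+q\,u(x_{k+1}).
\]
By Lemma~\ref{abel}, $u(x_{k+1})\leq(1+o(1))K'w(x)$. Hence $u\leq Kw$ for
all $a>0$ once $n_0$ is large, and this says that $K(H)\leq K$.

To obtain the growth, start the process at the first point $x_n$ of a
block and put $S=S_{2n}$. The martingale
\[
Y_t=F(X_{t\wedge S})-F(x_n)-t\wedge S
\]
has terminal value $n\tau-S$. The passage times $\xi_k$ are independent,
so (\ref{moments}) gives $\E Y_t^2\leq{\rm Var}(S)\leq8b^2\tau^2$. Take
$t=(n-9b)\tau$. By Chebyshev's inequality, with probability at least
$3/4$ we have both $S>t$ and $|Y_t|\leq8b\tau$. In that event $X_t$ lies
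in $[x_{2n-17b},x_{2n-b}]$, where $w\geq w_n(b/17)^\gamma$. Thus
\[
\|T_t\|\geq T_t1(x_n)\geq\tfrac34(\sqrt n/17)^\gamma .
\]
Since $\log t\leq10n$, and $n$ may be arbitrarily large, the theorem
follows.

\section{A Discrete Example}

The numerical experiments in \cite[Section 5]{dav} concern the following
operators on sequences $(f_r)_{r\geq1}$. Put $p_\pm(r)=(1\pm1/r)^{1/2}$,
$f_0=0$ and
\[
(M_2f)_r=\{p_+(r)+p_-(r)\}f_r-f_{r-1}-f_{r+1}.
\]
Given a real number $d>2$, let $(Df)_r=r^{(d-1)/2}f_r$ and
$M_1=DM_2D^{-1}$. The next theorem was conjectured there, apart from the
value of the constant. The limit law in its proof is of the kind studied
by Lamperti, \cite{lamperti}.

\begin{theorem}
The operator $M_1$ is bounded on $l^1$, its spectrum lies in $[0,4]$, and
\[
\lim_{t\to\infty}t^{-(d-2)/4}\|\rme^{-M_1t}\|_{l^1\to l^1}
=2^{(d-2)/2}\,\Gamma\left(\frac{d+2}4\right).
\]
\end{theorem}

\Proof Conjugating $-M_2$ by the sequence $r^{1/2}$ gives the generator
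$\cal L$ of the chain $X_t$ which jumps from $r$ to $r\pm1$ at the rates
$p_\pm(r)$. In particular $M_2\geq0$ on $l^2$, and $\|M_2\|_{2\to2}\leq4$.
Since $M_2$ is tridiagonal, the entries of its resolvent at any
$z\notin[0,4]$ decay exponentially away from the diagonal, by the
Combes--Thomas argument, \cite{ct}. Conjugation by $D$ multiplies the
$(r,s)$ entry by at most $(1+|r-s|)^{(d-1)/2}$. This proves the first two
statements.

With $\beta=(d-2)/2$ we have
\[
\|\rme^{-M_1t}\|_{l^1\to l^1}=\sup_{s\geq1}s^{-\beta}\,\E_sX_t^\beta .
\]
A direct calculation gives ${\cal L}r^{2k}=4k^2r^{2k-2}+O(r^{2k-4})$ for
integers $k\geq1$. Also $\E_sX_t^{-2}\to0$, because the chain has an
infinite reversible measure. Induction on $k$ yields
\[
\E_sX_t^{2k}\leq C_k(s^{2k}+t^k),\qquad
\lim_{t\to\infty}t^{-k}\E_sX_t^{2k}=4^kk!\,.
\]
Hence $X_t^2/4t$ converges in distribution, with all its moments, to a
standard exponential variable. It follows that
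$t^{-\beta/2}\E_sX_t^\beta\to2^\beta\Gamma(1+\beta/2)$ for each $s$.
Moreover
\[
t^{-\beta/2}s^{-\beta}\E_sX_t^\beta\leq C(t^{-\beta/2}+s^{-\beta}),
\]
so large values of $s$ do not contribute, and the limit of the supremum
is given by $s=1$.

\medskip
The constant is approximately $(2.700)^{1/4}$ for $d=3$ and equals $4$
for $d=6$, in agreement with the computations in \cite{dav}.

\end{document}
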